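# Distance-dependent dissipation of many Brownian particles: exact oscillator baths and the nonlinearity they require

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian particles in a common environment feel dissipative forces that depend on their separations. For two particles on a line, such forces have been obtained from the bilinear model by postulating a distance-dependent spectral function. Here we remove the postulate and treat $N$ particles in any dimension. Every smooth, positive definite, translation-invariant friction tensor is produced by a fixed, translation-invariant oscillator bath with no induced potential and no counterterm. It is also produced, in a limit, by a strictly bilinear coupling to an anharmonic environment. We then bound the number of particles that must enter a single term of the coupling to a harmonic bath. For pairwise friction this number is either one or proportional to $N$, depending on whether the friction kernel is curl-free. For Rotne–Prager–Yamakawa hydrodynamics it lies between $(N+1)/2$ and $N$, and even an approximation within a factor $C$ requires at least $N^{1/3}/(4C)$.

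## I. Introduction

The system-plus-reservoir approach explains friction and noise through the reversible motion of a particle coupled to harmonic oscillators [1,2]. For a single particle with constant friction, a bilinear coupling suffices. For several particles in one medium, the friction becomes a matrix that depends on the configuration, and it is less clear what an oscillator bath can describe.

Duarte and Caldeira obtained a distance-dependent friction for two particles from exponential couplings [3]. Related couplings appear in Ref. [4], and in Ref. [5], where the many-particle friction is the Hessian of a pair function. In Ref. [3] the friction comes with an induced potential, and De Bacco et al. linked the two effects by a sum rule [6].

Goettems, Afonso, Soares-Pinto and Valente obtained a tunable friction without this potential by inserting a distance-dependent response function into the bilinear model [7]. That dependence is an additional postulate, since a bilinear coupling to fixed oscillators gives a constant friction. They left open which microscopic couplings produce their rates, and how to treat $N$ particles in three dimensions.

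General position-dependent friction has been modeled in other ways. Montgomery-Smith [8] and Besharat, Radkovski and Sibiryakov [9] attach the system to a field in an auxiliary dimension, which in general obeys a nonlinear wave equation. Projection methods yield position-dependent memory kernels from a given microscopic system [10]. Many-particle friction tensors have also been prescribed through spatially correlated noise [11] or fitted with cluster expansions [12].

Here we ask which friction tensors a bath of *independent harmonic oscillators* can produce, and how complicated its coupling must be. We find that positivity is essentially the only restriction on the friction. The coupling, however, must often involve a finite fraction of all the particles at once, and hydrodynamic friction is such a case. To our knowledge, neither the potential-free, translation-invariant construction nor these bounds have been given before.

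Section II sets up the models. Section III A gives the general construction, and Sec. III B classifies pairwise friction. Section III C recovers the rates of Refs. [3,7], and Sec. III D treats spheres in a viscous fluid. Section IV concludes. The two stochastic limits that we use are proved in the Appendix.

## II. Preliminary Remarks

### A. Standard bilinear and nonlinear models

For two free particles on a line, put $q=(x_1+x_2)/2$ and $u=x_1-x_2$. Apart from any induced potential, the models of Refs. [3,7] give

$$
m\ddot q+(\eta+\eta_{\rm eff}[u])\dot q=f_q,\qquad
m\ddot u+(\eta-\eta_{\rm eff}[u])\dot u=f_u. \tag{1}
$$

The friction matrix thus has diagonal entries $\eta$ and off-diagonal entries $\eta_{\rm eff}$. The standard bilinear model has a constant $\eta_{\rm eff}$. The other proposed rates are

$$
\eta\,\frac{1-3k_0^2u^2}{(1+k_0^2u^2)^3},\qquad
\frac{\eta}{(1+k_0^2u^2)^3},\qquad
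\gamma|u|. \tag{2}
$$

The first is derived in Ref. [3]. The other two follow from the postulate of Ref. [7]. They are meant, respectively, to avoid anticorrelated noise and to imitate a fluid.

### B. General oscillator bath

Let $N\ge2$, and let $x=(x_1,\dots,x_N)$ range over an open set $X\subset\mathbb R^{Nd}$ that is invariant under common translations. We take a smooth potential $V$ and a smooth coupling map $\Phi=(\Phi_\alpha):X\to\ell^2$. Each component, or *channel*, has its own oscillators:

$$
L=\frac m2|\dot x|^2-V(x)+L_\Phi(x,R),
$$

$$
L_\Phi=\sum_{\alpha,k}\frac{m_k}{2}\left[\dot R_{\alpha k}^2-\omega_k^2\Big(R_{\alpha k}+\frac{c_k\Phi_\alpha(x)}{m_k\omega_k^2}\Big)^2\right]. \tag{3}
$$

A complex component counts as two real channels. We call the bath translation invariant if each translation of the particles changes $\Phi$ only by a fixed orthogonal map and an additive constant. A rotation and shift of the oscillators then restores $L_\Phi$.

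Define $K(t)=\sum_k c_k^2\cos(\omega_kt)/(m_k\omega_k^2)$. Equation (3) contains a counterterm, without which the particles would feel the induced potential

$$
V_e(x)=-\tfrac12K(0)|\Phi(x)|^2. \tag{4}
$$

Eliminating the oscillators gives the exact equation [1]

$$
m\ddot x=-\nabla V+D\Phi(x)^T\Big[f(t)-\int_0^tK(t-t')\,\frac{d\Phi(x(t'))}{dt'}\,dt'\Big], \tag{5}
$$

where $D\Phi$ is the Jacobian. The bath starts in equilibrium with the initial positions, so $f$ is a centered Gaussian process with $\langle f_\alpha(t)f_\beta(t')\rangle=k_BT\delta_{\alpha\beta}K(t-t')$.

We use the Ohmic continuum $K(t)=\Omega e^{-\Omega|t|}$. As $\Omega\to\infty$, Eq. (5) becomes (see the Appendix)

$$
m\,d\dot x=-(\nabla V+\Gamma_\Phi\dot x)\,dt+\sqrt{2k_BT}\,D\Phi^TdW,\qquad
\Gamma_\Phi=D\Phi^TD\Phi, \tag{6}
$$

with independent Wiener processes $W_\alpha$. The noise covariance is $2k_BT\,\Gamma_\Phi$, as the fluctuation-dissipation theorem requires. The law of the motion therefore depends on $\Phi$ only through $\Gamma_\Phi$.

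We say that $\Phi$ *realizes* a friction tensor $\Gamma$ if $\Gamma_\Phi=\Gamma$. This requires $\Gamma\ge0$.

### C. Order of a coupling

A coupling has *order at most $n$* if it is a sum of smooth terms, each depending on at most $n$ particles. The bilinear and exponential couplings have order one. We define $n(\Gamma)$ as the least $n$ for which $\Gamma$ is a locally uniform limit of tensors $\Gamma_\Phi$ with $\Phi$ of order at most $n$. No symmetry is imposed, and the number of channels is unrestricted.

Because limits are allowed, lower bounds on $n(\Gamma)$ also apply to harmonic baths with arbitrary spectra and couplings $\sum_kC_k(x)R_k$. At fixed $x$, such a bath has the memory kernel $\sum_k\nabla C_k\nabla C_k^T\cos(\omega_kt)/(m_k\omega_k^2)$. Its Laplace transform at $s>0$ equals $\Gamma_\Phi$ for

$$
\Phi_k=\Big[\frac{s}{m_k\omega_k^2(s^2+\omega_k^2)}\Big]^{1/2}C_k .
$$

The friction is obtained by taking the continuum limit and then $s\to0$.

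## III. Results

### A. Arbitrary dissipation from a fixed Lagrangian

**Theorem 1.** *Let $\Gamma$ be a smooth, symmetric, positive definite, translation-invariant friction tensor on $X$. Then $\Gamma$ is realized by a translation-invariant bath with $|\Phi|$ constant. In particular, no conservative force is induced even if the counterterm is omitted. Only finitely many channels are nonzero on any compact set. If $\Gamma$, $\Gamma^{-1}$ and $\nabla\Gamma$ are bounded, the total number of channels is finite.*

We regard $\Gamma$ as a Riemannian metric, so that the equation to solve is $|d\Phi|^2=\Gamma$. We use Nash's theorem [13]: every smooth Riemannian manifold, compact or not, has a smooth isometric embedding in some $\mathbb R^P$, with $P$ depending only on its dimension.

A direct application would not respect translations. We therefore first absorb the center-of-mass dependence into rapidly rotating channels, adapting the spirals of Nash's earlier paper [14].

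*Proof.* Use the center of mass $q$ and linear relative coordinates $r$. Then $X=\mathbb R^d\times Y$, and $\Gamma$ depends only on $r\in Y$. Choose a smooth $\delta(r)>0$ such that $\Gamma'=\Gamma-\delta|dr|^2$ is positive definite. In the bounded case, take $\delta$ constant and small enough that $\Gamma'$ is uniformly positive.

We first obtain a locally finite decomposition

$$
\Gamma'=\sum_{j\ge1}A_j(r)^2\,(\ell_j\cdot dx)^2, \tag{7}
$$

with smooth $A_j$ and constant vectors $\ell_j$. The matrices $e_\mu e_\mu^T$ and $(e_\mu+e_\nu)(e_\mu+e_\nu)^T$, $\mu<\nu$, form a basis of the symmetric matrices, and their sum is positive definite. A congruence carries this sum to any given positive definite $G$. Hence $G$ is the sum of a basis of matrices $\ell\ell^T$. All matrices near $G$ have positive coefficients in that basis, and these coefficients have smooth square roots.

We glue the local decompositions with a locally finite, compactly supported partition of unity $\sum\chi^2=1$ on $Y$. This gives Eq. (7). In the bounded case we instead use a finite partition on the compact closure of the range of $\Gamma'$, which makes the sum finite. In both cases, each $A_j$ and each $|\nabla A_j|^2/\delta$ is bounded.

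We can therefore choose constants $\lambda_j$ so large that

$$
b=\sum_j\frac{A_j^2}{\lambda_j^2}\le\frac12,\qquad
E=\sum_j\frac{(dA_j)^2}{\lambda_j^2}\le\frac\delta4|dr|^2 .
$$

Define

$$
Z_j=\frac{A_j(r)}{\lambda_j}\,e^{i\lambda_j\ell_j\cdot x}\quad(j\ge1),\qquad Z_0=\sqrt{1-b}. \tag{8}
$$

Then $\sum_{j\ge0}|Z_j|^2=1$ and $\sum_{j\ge1}|dZ_j|^2=\Gamma'+E$. The Cauchy–Schwarz inequality gives $(dZ_0)^2\le bE/(1-b)\le E$. The part of $\Gamma$ still missing is therefore

$$
g=\delta|dr|^2-E-(dZ_0)^2\ \ge\ \tfrac12\delta|dr|^2 .
$$

This is a Riemannian metric on $Y$ alone. Nash's theorem, applied to each component of $Y$, gives smooth functions $\vartheta_1(r),\dots,\vartheta_P(r)$ with $\sum_l(d\vartheta_l)^2=g$. Set

$$
\Phi=\big(e^{i\vartheta_1},\dots,e^{i\vartheta_P},Z_0,Z_1,Z_2,\dots\big). \tag{9}
$$

Then $|d\Phi|^2=\Gamma$ and $|\Phi|^2=P+1$. A translation multiplies each $Z_j$ with $j\ge1$ by a constant phase and fixes the other components. ∎

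To see how friction and induced potential have been separated, differentiate Eq. (4) for two particles on a line:

$$
-\partial_1\partial_2V_e=K(0)\big(\Gamma_{12}+\Phi\cdot\partial_1\partial_2\Phi\big).
$$

At order one the last term vanishes, leaving the relation of Ref. [6]. For the coupling (9), it cancels $\Gamma_{12}$ exactly.

The nonlinearity can also be moved entirely into the environment, by means of a reaction coordinate [15].

**Corollary.** *Let $\Gamma$ and $\Phi$ be as in Theorem 1, and let $0<\mu<m$. Consider an environment with coordinates $(y,R)$, $y\in X$, and*

$$
L=\frac{m-\mu}{2}|\dot x|^2-V(x)-\frac\kappa2|x-y|^2+\frac\mu2|\dot y|^2+L_\Phi(y,R). \tag{10}
$$

*Start from $y=x$ and $\dot y=\dot x$. As $\Omega\to\infty$ and then $\kappa\to\infty$, $x(t)$ converges to the solution of Eq. (6) with mass $m$ and friction $\Gamma$.*

The proof and the sense of convergence are given in the Appendix. The only term of Eq. (10) that joins system and environment is the bilinear term $\kappa\,x\cdot y$. The environment is anharmonic, so its response depends on where the particles have displaced it. This is a microscopic version of the dressed bath proposed in Ref. [7].

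### B. Pairwise dissipation: one-body or extensive couplings

The coupling (9) may have order $N$. We now ask when a low order suffices. Consider the natural extension of Eq. (1) to point particles, with $X=\mathbb R^{Nd}$ and blocks

$$
\Gamma^N_{ii}=\eta I,\qquad \Gamma^N_{ij}=H(x_i-x_j)\quad(i\ne j). \tag{11}
$$

Here $\eta>0$, and $H$ is a smooth $d\times d$ matrix function with $H(-r)=H(r)^T$. The dissipated power is

$$
v\cdot\Gamma^Nv=\sum_{i,j}v_i\cdot H(x_i-x_j)v_j+\sum_iv_i\cdot[\eta I-H(0)]v_i. \tag{12}
$$

It is nonnegative for all $N$, $x$ and $v$ if and only if the first sum is always nonnegative and $H(0)\le\eta I$. Sufficiency is clear. To obtain the first condition, repeat each particle $J$ times, divide by $J^2$, and let $J\to\infty$. To obtain the second, take two coincident particles with opposite velocities. We call such an $H$ *stable*.

Let $\eta_0$ be the largest eigenvalue of $H(0)$. Define the circulation rate

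$$
\eta_c=\sup_c\frac{\int_0^1\!\int_0^1c'(\theta)\cdot H\big(c(\theta)-c(\theta')\big)c'(\theta')\,d\theta\,d\theta'}{\int_0^1|c'(\theta)|^2d\theta}, \tag{13}
$$

where $c$ runs over smooth nonconstant closed curves in $\mathbb R^d$.

**Theorem 2.** *Let $H$ be stable. Then $0\le\eta_c\le\eta_0\le\eta$, and $\eta_c=0$ if and only if every column of $H$ is curl-free.*

*(i) If $\eta_c=0$, then $\Gamma^N$ is realized at order one by a translation-invariant bath whose coupling functions do not depend on $N$.*

*(ii) If $\eta_c>0$, then for every $N\ge2$,*

$$
\Big\lceil1+(N-1)\frac{\eta_c}{\eta}\Big\rceil\ \le\ n(\Gamma^N)\ \le\ \Big\lceil1+(N-1)\frac{\eta_0}{\eta}\Big\rceil. \tag{14}
$$

*Proof.* The kernel $H(x-y)$ is smooth and positive semidefinite. The reproducing-kernel construction [16] therefore gives a real separable Hilbert space $\mathcal H$ and linear maps $\sigma(x):\mathbb R^d\to\mathcal H$, smooth in $x$, such that

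$$
\sigma(x)^T\sigma(y)=H(x-y).
$$

The vectors $\sigma(y)e$ span a dense subspace. Since inner products depend only on differences, $\sigma(x+s)=U(s)\sigma(x)$ with $U(s)$ orthogonal.

The numerator of Eq. (13) equals $|\oint\sigma\,dc|^2$. It is nonnegative and at most $\int c'\cdot H(0)c'\,d\theta$, which gives $0\le\eta_c\le\eta_0$. Moreover, $\eta_c=0$ exactly when $\oint\sigma\,dc=0$ for all closed curves. The inner product of this integral with $\sigma(y)e$ is the circulation of $x\mapsto H(x-y)e$. This proves the curl-free criterion.

*Part (i).* If all circulations vanish, then $\sigma=D\varphi$ for a smooth $\varphi:\mathbb R^d\to\mathcal H$. With $B=[\eta I-H(0)]^{1/2}$, take

$$
\Phi(x)=\Big(\sum_i\varphi(x_i),\,Bx_1,\dots,Bx_N\Big). \tag{15}
$$

Then $|D\Phi\,v|^2$ equals Eq. (12). The difference $\varphi(x+s)-U(s)\varphi(x)$ has zero derivative in $x$, so the bath is translation invariant.

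*Part (ii), lower bound.* Let $\Phi$ have order at most $n$. Place all the particles on one closed curve, with independent phases, and put

$$
F(\theta_1,\dots,\theta_N)=\Phi\big(c(\theta_1),\dots,c(\theta_N)\big).
$$

A Fourier coefficient $\hat F_\nu$, $\nu\in\mathbb Z^N$, vanishes if more than $n$ of the $\nu_i$ are nonzero. For the remaining coefficients, $(\sum_i\nu_i)^2\le n\sum_i\nu_i^2$. Parseval's identity then gives

$$
\int\Big|\sum_i\partial_iF\Big|^2d^N\theta\le n\sum_i\int|\partial_iF|^2d^N\theta .
$$

In terms of $\bar\Gamma_{ij}=\int c'(\theta_i)\cdot(\Gamma_\Phi)_{ij}\,c'(\theta_j)\,d^N\theta$, this reads

$$
\sum_{i,j}\bar\Gamma_{ij}\le n\sum_i\bar\Gamma_{ii}. \tag{16}
$$

The inequality survives locally uniform limits, so it holds for $\Gamma^N$ with $n=n(\Gamma^N)$. Write $I_c$ and $J_c$ for the numerator and denominator of Eq. (13). Then

$$
N\eta J_c+N(N-1)I_c\le nN\eta J_c .
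$$

Taking the supremum over $c$ gives the lower bound.

*Part (ii), upper bound.* Let $n$ be the right-hand side of Eq. (14), so that $2\le n\le N$. Put $\rho=(N-1)/(n-1)\le\eta/\eta_0$. For each set $S$ of $n$ particles, let $G_S$ be the tensor (11) on those particles, with $H$ replaced by $\rho H$. Equation (12) gives $G_S\ge(\eta-\rho\eta_0)I\ge0$.

Each particle belongs to $\binom{N-1}{n-1}$ such sets, and each pair to $\binom{N-1}{n-1}/\rho$ of them. Hence

$$
\Gamma^N=\binom{N-1}{n-1}^{-1}\sum_{|S|=n}G_S .
$$

Theorem 1 realizes $G_S+\epsilon I$ by a coupling that depends only on the particles in $S$. The direct sum of these couplings, multiplied by $\binom{N-1}{n-1}^{-1/2}$, has order at most $n$ and realizes $\Gamma^N+\epsilon I$. Now let $\epsilon\to0$. ∎

If $(N-1)\eta_0/\eta$ is not an integer, each $G_S$ is positive definite. One can then take $\epsilon=0$, and the realization is exact.

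Inequality (16) says that collective circulation can dissipate at most $n$ times the sum of what the particles dissipate when moved one at a time. The same counting appears in the theory of factor width [17] and in Fisher-information bounds on entanglement depth [18].

Both bounds in Eq. (14) are attained. For $d\ge2$, consider the shear kernel

$$
H(r)=\eta_0\cos(k_0\,r\cdot e_1)\,e_2e_2^T .
$$

Take a rectangle with two sides of length $l$ along $e_2$, a distance $\pi/k_0$ apart, traversed at constant speed. Its corners can be rounded with arbitrarily small error. The ratio in Eq. (13) is $4\eta_0l^2/(2l+2\pi/k_0)^2$, which tends to $\eta_0$ as $l\to\infty$. Thus $\eta_c=\eta_0$, and Eq. (14) determines $n(\Gamma^N)$ exactly for every $N$.

### C. Recovering the dissipation rates

On a line every kernel is curl-free, so Theorem 2(i) applies to every stable kernel. Suppose that

$$
\eta_{\rm eff}[u]=\eta\int_0^\infty s(p)\cos(pu)\,dp,
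$$

where $s$ is a rapidly decaying probability density. Then Eq. (15) holds with $B=0$ and the explicit couplings

$$
\varphi_p(x)=\sqrt{\eta\,s(p)}\;\frac{e^{ipx}-1}{p}. \tag{17}
$$

The density $s=p^2e^{-p/k_0}/(2k_0^3)$ gives the first rate in Eq. (2). For the second, take

$$
s(p)=\frac{e^{-p/k_0}}{8k_0}\Big(3+\frac{3p}{k_0}+\frac{p^2}{k_0^2}\Big). \tag{18}
$$

With $z=(1-ik_0u)^{-1}$, its cosine transform is

$$
\tfrac18\,{\rm Re}\,(3z+3z^2+2z^3)=(1+k_0^2u^2)^{-3}.
$$

Equations (3), (17) and (18) thus supply the microscopic model for this rate that Ref. [7] left open.

For two particles, Theorem 1 gives more: every smooth rate with $|\eta_{\rm eff}|<\eta$ is realized without a counterterm. Conversely, positivity requires $|\eta_{\rm eff}|\le\eta$. The third rate in Eq. (2) is therefore realized for $0<|u|<\eta/\gamma$. No bath (3) can produce it for $|u|>\eta/\gamma$, where the relative motion would have negative friction.

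The situation changes for $d\ge2$, where a scalar kernel $H=\eta_{\rm eff}(r)I$ is curl-free only if it is constant. For example, take $H=\eta\,e^{-k_0^2|r|^2/2}I$. A circle of radius $1/k_0$ gives

$$
\frac{\eta_c}{\eta}\ge\frac1{2\pi}\int_0^{2\pi}e^{\cos\theta-1}\cos\theta\,d\theta\ge\frac1e\Big(\frac12+\frac1{16}\Big)>\frac15 .
$$

Although this friction is pairwise, any harmonic bath that produces it needs terms coupling more than $N/5$ particles at once.

### D. Hydrodynamic interactions

We finally consider $N$ spheres of radius $a$ and Stokes friction $\zeta$ in three dimensions. The set $X$ is defined by $|x_i-x_j|>2a$. In Brownian dynamics with hydrodynamic interactions [19], the pairwise quantity is the mobility $M$, and the friction is $\Gamma^{\rm h}=M^{-1}$. We use the Rotne–Prager–Yamakawa form [20],

$$
\zeta M_{ii}=I,\qquad
\zeta M_{ij}=\frac{3a}{4r}(I+\hat r\hat r^T)+\frac{a^3}{2r^3}(I-3\hat r\hat r^T), \tag{19}
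$$

where $x_i-x_j=r\hat r$.

**Theorem 3.** *For every $N\ge2$:*

*(i) $\Gamma^{\rm h}$ is realized by a translation-invariant bath with finitely many channels and $|\Phi|$ constant.*

*(ii) $(N+1)/2\le n(\Gamma^{\rm h})\le N$.*

*(iii) If $C\ge1$ and $C^{-1}\Gamma^{\rm h}\le\tilde\Gamma\le C\,\Gamma^{\rm h}$ on $X$, then*

$$
n(\tilde\Gamma)\ge\frac{N^{1/3}}{4C}. \tag{20}
$$

We use the following classical facts [20]. Let $Q(f,f')=\iint f(x)\cdot T(x-y)f'(y)\,dx\,dy$ be the nonnegative form that the Oseen tensor $T$ defines on force densities.

- If $f$ spreads a force $F_i$ uniformly over the surface of each sphere $i$, then $Q(f,f)=F\cdot MF$.
- $M$ is positive definite, also when spheres touch.
- A force $F$ spread uniformly over a sphere of radius $R$ creates the uniform flow $aF/(\zeta R)$ inside it.

*Proof. Part (i).* Both $M$ and $\nabla M$ are bounded. Every sequence of configurations has a subsequence along which each difference $x_i-x_j$ either converges or tends to infinity. Along it, $M$ converges to a block-diagonal matrix whose blocks are mobilities of clusters, hence positive definite. It follows that $M^{-1}$ is bounded, and so is $\nabla M^{-1}=-M^{-1}(\nabla M)M^{-1}$. Theorem 1 applies, and also gives the upper bound in (ii).

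*Test configurations.* Fix a unit vector $e$ and sites $y_1,\dots,y_N$ more than $2a$ apart. For $z\in\{0,1\}^N$, put particle $i$ at $y_i$ if $z_i=1$, and at the remote point $i\Lambda e$ if $z_i=0$. For large $\Lambda$, all these configurations lie in $X$. Let $S=\{i:z_i=1\}$. As $\Lambda\to\infty$, the block of $\Gamma^{\rm h}$ on $S$ tends to $M_S^{-1}$, where $M_S$ is the mobility of the occupied sites alone.

Give each particle a velocity $v_i$ that depends only on $z_i$. If $\Phi$ has order at most $n$, then $D\Phi\,v$ is a sum of terms that each depend on at most $n$ of the $z_i$. Thus $v\cdot\Gamma_\Phi v$ is a multilinear polynomial in $z$ of degree at most $2n$. A bound on the degree is preserved under pointwise limits.

*Part (ii).* Let $n=n(\Gamma^{\rm h})$. Fix $z_1=1$ and $v_1=e$, and set all other velocities to zero. Only terms containing particle 1 contribute to $D\Phi\,v$. Therefore

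$$
h(S)=e\cdot(M_S^{-1})_{11}\,e
$$

has degree at most $2n-2$ in $z_2,\dots,z_N$. The coefficient of $z_2\cdots z_N$ is

$$
\sum_{S\ni1}(-1)^{N-|S|}h(S), \tag{21}
$$

and it suffices to choose the sites so that it is nonzero.

Take $y_i=ile$ with $l$ large. The components along $e$ decouple from the others. On them, $\zeta M=I+\beta$, where $\beta_{ii}=0$ and

$$
\beta_{ij}=\frac{3a}{2l|i-j|}+O(l^{-3})\qquad(i\neq j).
$$

The convergent series $h(S)=\zeta\sum_k(-1)^k(\beta_S^k)_{11}$ is a sum over closed walks in $S$ that start at site 1. By inclusion-exclusion, Eq. (21) retains exactly the walks that visit all $N$ sites.

The shortest of these have length $N$. They all have the same sign and are of order $l^{-N}$. The longer walks contribute $O(l^{-N-1})$ in total. Hence Eq. (21) is nonzero for large $l$, and $2n-2\ge N-1$.

*Part (iii).* We first bound the drag of a cluster. Suppose that the spheres in $S$ lie inside a sphere of radius $R$, and let $f'$ spread the force $e$ uniformly over the latter. The Cauchy–Schwarz inequality $Q(f,f')^2\le Q(f,f)Q(f',f')$ gives

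$$
\Big(e\cdot\sum_{i\in S}F_i\Big)^2\le\frac{\zeta R}{a}\,F\cdot M_SF .
$$

Choosing $F=M_S^{-1}v$ with $v=(e,\dots,e)$ yields

$$
v\cdot M_S^{-1}v\le\zeta R/a. \tag{22}
$$

Take the sites $y_i$ from a cubic array with spacing $4a/\sqrt3$ and $\lceil N^{1/3}\rceil$ sites per edge. They lie within $2aN^{1/3}$ of its center, so $R=3aN^{1/3}$ serves for every $S$.

Let $n=n(\tilde\Gamma)$ and $v_i=z_ie$. Along a subsequence $\Lambda\to\infty$, the power $v\cdot\tilde\Gamma v$ converges to a polynomial in $z$ of degree at most $2n$. This polynomial vanishes at $z=0$ and is at least $\zeta/C$ when $|S|=1$. By Eq. (22), its values lie in $[0,b]$, where $b=3C\zeta N^{1/3}$.

We now apply the symmetrization and degree argument of Minsky and Papert, and of Nisan and Szegedy [21]. Averaging over all sets with $|S|=k$ turns a monomial of degree $j$ into $\binom kj/\binom Nj$. The averaged power is thus a polynomial $\mathcal P(k)$ of degree at most $2n$, with

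$$
\mathcal P(0)=0,\qquad \mathcal P(1)\ge\zeta/C,\qquad 0\le\mathcal P(k)\le b\quad(k=0,\dots,N).
$$

Put $s=\max_{[0,N]}|\mathcal P'|$, so that $s\ge\zeta/C$. Every point of $[0,N]$ is within $1/2$ of an integer, so $\mathcal P$ takes values in $[-s/2,\,b+s/2]$ there.

Markov's inequality states that a polynomial of degree at most $D$, whose values on $[0,N]$ lie in an interval of length $w$, has slope at most $D^2w/N$ on $[0,N]$. Hence $s\le4n^2(b+s)/N$, and

$$
4n^2\ge\frac{N}{1+b/s}\ge\frac{N}{1+3C^2N^{1/3}}\ge\frac{N^{2/3}}{4C^2}.
$$

This is Eq. (20). ∎

Already for two spheres, part (ii) excludes every coupling of the Duarte–Caldeira type, whatever its spectrum. Part (iii) comes from hydrodynamic screening. The drag of a cluster is limited by its radius rather than by its number of particles, and a polynomial of low degree cannot rise and then saturate in this way.

The proof of (iii) never uses that the noise amplitude is a Jacobian. It therefore applies to any model $\tilde\Gamma=\Sigma\Sigma^T$ in which $\Sigma^Tv$ is a sum of $n$-particle terms. This includes cluster expansions of fixed order, such as that of Ref. [12], even without a distance cutoff.

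## IV. Conclusions

We have shown that distance-dependent dissipation needs no distance-dependent spectral function. A fixed oscillator bath realizes every smooth, positive definite, translation-invariant friction tensor, for any number of particles and in any dimension, without inducing a potential. The same dynamics arises as a limit of a strictly bilinear coupling to an anharmonic environment. This replaces the postulate of Ref. [7] by a derivation and provides the many-particle extension proposed there.

The complexity of the coupling depends sharply on the friction. Stable pairwise kernels need either one-body couplings or couplings of order proportional to $N$, and only the first case occurs on a line. Hydrodynamic friction needs order proportional to $N$. No fixed order approximates it within a fixed factor for all $N$.

Our results are classical, and the lower bounds concern harmonic baths coupled to the particle positions. They do not constrain anharmonic environments, such as a real fluid, or velocity-dependent couplings. The general coupling (9) is not explicit, since it relies on Nash's theorem. We have not determined the growth rate of $n(\Gamma^N)$ beyond Eq. (14) when $\eta_c<\eta_0$, nor whether the exponent $1/3$ in Eq. (20) is optimal.

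## Appendix: The Langevin limits

Convergence below is in probability, uniformly on bounded time intervals, up to the exit from an arbitrary compact subset of phase space.

We use a standard stability fact. Consider a stochastic integral equation with locally Lipschitz coefficients, and the same equation with an added continuous adapted remainder. Stop both solutions when either leaves a compact set. If the remainder tends to zero uniformly in probability, so does the difference of the solutions. Indeed, stop also when the remainder reaches size $\epsilon$. Doob's and Gronwall's inequalities then bound the mean square of the maximal difference by a constant times $\epsilon^2$.

### 1. Markov limit

Limits of this kind are well known [22]. We include a proof that allows infinitely many channels.

For $K=\Omega e^{-\Omega|t|}$, each $f_\alpha$ is a stationary Ornstein–Uhlenbeck process. Write the square bracket in Eq. (5) as $\Omega w$. Then

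$$
m\,d\dot x=(-\nabla V+\Omega D\Phi^Tw)\,dt,\qquad
dw=-\Omega w\,dt-D\Phi\,\dot x\,dt+\sqrt{2k_BT}\,dW,
$$

where the $w_\alpha(0)$ are independent Gaussians of variance $k_BT/\Omega$. Eliminating $\Omega w\,dt$ gives the integral form of Eq. (6) with the remainder

$$
-\int_0^tD\Phi^Tdw=-\big[\nabla\Psi(t',x(t'))\big]_0^t+\int_0^t\nabla^2\Psi(t',x(t'))\,\dot x\,dt'. \tag{A1}
$$

Here $\Psi(t,x)=\sum_\alpha w_\alpha(t)\Phi_\alpha(x)$, and $\nabla^2\Psi$ is its Hessian.

Multiply $\Phi$ by a smooth cutoff equal to one near the compact set of positions. Then $\sum_\alpha\|\Phi_\alpha\|_{H^s}^2<\infty$ for every Sobolev index $s$. We choose $s$ so that $H^s\subset C^2$. The process $\mathcal B=\sum_\alpha W_\alpha\Phi_\alpha$ has continuous paths in $H^s$. Solving for $w$ gives

$$
\begin{aligned}
\Psi(t)={}&e^{-\Omega t}\Psi(0)-\int_0^te^{-\Omega(t-t')}\big(D\Phi(x(t'))\dot x(t')\big)\cdot\Phi\,dt'\\
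&+\sqrt{2k_BT}\Big[e^{-\Omega t}\mathcal B(t)+\Omega\int_0^te^{-\Omega(t-t')}\big(\mathcal B(t)-\mathcal B(t')\big)dt'\Big].
\end{aligned}
$$

In $H^s$, the first term has root mean square $O(\Omega^{-1/2})$. The second is $O(\Omega^{-1})$ before the exit time. The third tends to zero uniformly, because $\mathcal B$ is uniformly continuous on bounded intervals and $\mathcal B(0)=0$. The remainder (A1) therefore tends to zero, which proves Eq. (6).

### 2. Stiff bilinear coupling

Apply the preceding argument to Eq. (10), and put $\Delta=x-y$. The limit $\Omega\to\infty$ gives

$$
(m-\mu)\ddot x=-\nabla V(x)-\kappa\Delta,\qquad
\mu\,d\dot y=\big(\kappa\Delta-\Gamma(y)\dot y\big)dt+\sqrt{2k_BT}\,D\Phi(y)^TdW .
$$

Let $\bar x=[(m-\mu)x+\mu y]/m$. Stop when $(\bar x,\dot{\bar x})$ leaves the chosen compact set, or when $|\Delta|$ reaches a small fixed value. We choose this value so that $x$ and $y$ stay in a compact subset of $X$.

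The energy

$$
\mathcal E=\frac{m-\mu}{2}|\dot x|^2+\frac\mu2|\dot y|^2+\frac\kappa2|\Delta|^2+V(x)
$$

is then bounded below, and its initial value does not depend on $\kappa$. Its Itô drift is $-\dot y\cdot\Gamma\dot y+k_BT\,{\rm tr}\,\Gamma/\mu$, which is bounded above independently of $\kappa$. The supermartingale maximal inequality shows that $\sup_t\mathcal E$ is bounded in probability, uniformly in $\kappa$. Hence, in probability, the velocities are bounded and $\sup_t|\Delta|=O(\kappa^{-1/2})$. In particular, the probability that the stopping condition on $|\Delta|$ is triggered tends to zero.

Adding the two equations of motion and using $y=\bar x-(1-\mu/m)\Delta$, we obtain

$$
m\,d\dot{\bar x}=-\big(\nabla V(x)+\Gamma(y)\dot{\bar x}\big)dt+\Big(1-\frac\mu m\Big)\Gamma(y)\dot\Delta\,dt+\sqrt{2k_BT}\,D\Phi(y)^TdW .
$$

Integration by parts gives

$$
\int_0^t\Gamma(y)\dot\Delta\,dt'=\Gamma(y(t))\Delta(t)-\int_0^t(\dot y\cdot\nabla\Gamma)\Delta\,dt',
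$$

which tends to zero uniformly in probability. Replacing $x$ and $y$ by $\bar x$ in the other coefficients also leaves a vanishing remainder. By the stability fact, $\bar x$ converges to the solution of Eq. (6). So does $x=\bar x+(\mu/m)\Delta$, which proves the Corollary. ∎
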